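\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Failure of rational convexity for zero sets of smooth closed semipositive forms in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\omega$ be a smooth closed $(1,1)$-form on $\C^n$, $n\geq 2$, which vanishes on a compact set $K$ and is positive definite elsewhere. We prove that $K$ need not be rationally convex, and need not even have a Stein neighborhood basis, although $\omega$ can be taken in any Gevrey class of order greater than $\frac{n}{n-1}$.
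\end{abstract}

\section{Introduction}\label{sec1}

Let $K$ be a compact set in $\C^n$. Its rational hull consists of the points $z$ such that every polynomial vanishing at $z$ has a zero on $K$. We call $K$ rationally convex if it equals this hull. A rationally convex set has a basis of Stein neighborhoods, and the functions holomorphic near it are uniform limits of rational functions.

Duval and Sibony \cite{DS} related this notion to closed semipositive $(1,1)$-forms. They proved that if $K$ is rationally convex and $z\notin K$, then some smooth form of this kind vanishes near $K$ and is positive definite at $z$. A convergent sum of such forms gives a smooth $(1,1)$-form $\omega$ with
\begin{equation}\label{zero}
d\omega=0,\qquad \omega=0 \ \text{ on } K,\qquad \omega>0\ \text{ on } \C^n\setminus K.
\end{equation}
Here $\omega=0$ means that all the coefficients of $\omega$ vanish. In the other direction, they showed that if $\omega$ is closed and semipositive and the complement of its support is bounded, then
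\begin{equation}\label{margin}
\{z;\ \dist(z,\operatorname{supp}\omega)\geq\epsilon\}
\end{equation}
is rationally convex for every $\epsilon>0$. Guedj \cite{Gu} developed this theory on projective and Stein manifolds.

The sets (\ref{margin}) lie in the interior of the zero set of $\omega$, so they do not decide whether (\ref{zero}) characterizes rational convexity. When $K$ has additional structure, one can modify the form near $K$ and then apply (\ref{margin}). In this way Duval and Sibony proved that a compact totally real manifold is rationally convex exactly when it is isotropic for a K\"ahler form. Gayet \cite{Ga} treated generic immersed Lagrangian submanifolds, and Boudreaux and Shafikov \cite{BS} treated a class of totally real sets. Nemirovski \cite{N} gave a criterion for sublevel sets of strictly plurisubharmonic functions and applied it to finite disjoint unions of balls. For an arbitrary compact set, Boudreaux, Gupta and Shafikov \cite{BGS} obtained a criterion which requires a K\"ahler form for each member of a neighborhood basis.

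This leaves the question of whether a single smooth form as in (\ref{zero}) is enough for a general compact set. We know of no earlier answer. The answer is negative, and $K$ can fail to be holomorphically convex in a strong way. Recall that a function $\varphi$ is in the Gevrey class $G^s$ if on each compact set its derivatives of order $j$ are bounded by $C^{j+1}(j!)^s$.

\begin{thm}\label{main}
Let $n\geq 2$ and $s>\frac{n}{n-1}$. There are a plurisubharmonic function $\varphi\in G^s(\C^n)$, a compact set $K$, a nonempty open set $U\subset K$, and a bounded domain $P\supset U$ with $P\not\subset K$, such that
\begin{enumerate}[\normalfont (i)]
\item $dd^c\varphi$ vanishes to infinite order on $K$ and is positive definite on $\C^n\setminus K$;
\item if $u$ is holomorphic in a neighborhood of $K$, then $u|_U$ extends holomorphically to $P$.
\end{enumerate}
Consequently $P$ lies in the rational hull of $K$ and in every pseudoconvex open set containing $K$.
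\end{thm}

\begin{cor}\label{flat}
For every $a<n-1$ there is a pair $(K,\omega)$ satisfying $(\ref{zero})$, with
$$|\omega(z)|\leq C\exp\bigl(-\dist(z,K)^{-a}\bigr)\quad\text{near } K,$$
such that $K$ is not rationally convex and has no Stein neighborhood basis.
\end{cor}

\begin{cor}\label{kahler}
On a K\"ahler manifold of dimension at least two, every K\"ahler class contains a smooth form which vanishes on a compact set $K$ and is positive definite elsewhere, and for which the following holds. The set $K$ has no Stein neighborhood basis, and there is a point outside $K$ such that every complex hypersurface through it meets $K$.
\end{cor}

\begin{rem}\
\begin{enumerate}[\normalfont i)]
\item Every compact subset of $\C$ is rationally convex, so the condition $n\geq2$ is necessary. We do not know whether the number $\frac{n}{n-1}$ is optimal.
\item Compact sets with no Stein neighborhood basis are classical. The closed Hartogs triangle and the closed worm domain \cite{DF} are examples. The difficulty is to reconcile this with $(\ref{zero})$. If the boundary of an analytic disc bounds a surface of finite area in $K$, then Stokes' theorem forces the disc into $K$. In our example a circle in $K$ bounds a rational chain in every neighborhood of $K$, but the multiplicities of these chains grow exponentially and make up for the decay of $\omega$.
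\end{enumerate}
\end{rem}

The proof has two main ingredients. In Section \ref{sec2} we build a chain of analytic discs shrinking to the origin, together with a continuous plurisubharmonic function which is pluriharmonic near their boundaries and decays rapidly at the origin. This function is an escape rate. It is modeled on the Green function of a H\'enon map, whose escaping set also contains infinitely divisible cycles \cite{HO}, and on the nonautonomous version used by Forn\ae ss \cite{F}. In Section \ref{sec3} we smooth this function by averaging over polynomial maps tangent to the identity. Section \ref{sec4} then continues holomorphic functions along the chain.

We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of the variable points and indices. The letters $c$ and $C$ denote such positive constants, and $B(z,r)$ is the open Euclidean ball.

\section{A special chain of analytic discs}\label{sec2}

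Write $z=(z_1,z_2,w)$ with $w\in\C^{n-2}$, and put $\langle w,p\rangle=\sum w_i\bar p_i$. The variable $w$ serves only to improve the Gevrey order. When $n=2$ it is absent, and each grid below is a single point. Fix an integer $d\geq2$ and set
\begin{equation}\label{A}
A=d+(d-2)(n-2),\qquad q=1000.
\end{equation}

For $i\geq 1$, let $\mathcal G_i\subset\C^{n-2}=\mathbb R^{2(n-2)}$ be the grid of points whose real coordinates lie in $[0,(2i)^{-1/d}]$ and are integer multiples of the mesh
$$\left(\frac{6}{10d(2i-1)}\right)^{1/2}.$$
Going through the grid row by row, order it as a path which starts at $0$, visits each point once, and always moves to a nearest neighbor. Now list $\mathcal G_1$ forward, $\mathcal G_1$ backward, $\mathcal G_2$ forward, $\mathcal G_2$ backward, and so on. This gives a sequence $p_1=0,p_2,p_3,\dots$. We call the $\nu$-th of these runs the $\nu$-th \emph{layer}. Let $\nu_k$ be the number of the layer containing the index $k$, let $h_k$ be the mesh of that layer, and define
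$$r_k=\nu_k^{-1/d},\qquad N_k=10d\,\nu_k,\qquad H_k=N_kh_k^2.$$
The construction has the following properties.
\begin{enumerate}[(1)]
\item $6\leq H_k\leq 12$, $|p_k|\lesssim r_k$, and $\nu_{k+1}-\nu_k\in\{0,1\}$.
\item The points of one layer are distinct. If $\nu_{k+1}=\nu_k$, then $p_k$ and $p_{k+1}$ are nearest neighbors. Otherwise $p_{k+1}=p_k$.
\item The $\nu$-th layer has at least $c\,\nu^{(1-2/d)(n-2)}$ indices. Hence the first $\nu$ layers have at least $c\,\nu^{A/d}$ indices.
\end{enumerate}

Let $y_k$ stand for $z_1$ when $k$ is odd and for $z_2$ when $k$ is even. Thus $(y_k,y_{k+1},w)$ is a coordinate system for each $k$. Define entire functions
$$g_k(z)=\left(\frac{y_k}{R_k(w)}\right)^{N_k},\qquad R_k(w)=r_k\exp\bigl(|p_k|^2-2\langle w,p_k\rangle\bigr).$$
The function $\sigma_k(z)=|y_k|e^{|w|^2}$ depends only on the parity of $k$, and
\begin{equation}\label{logg}
\log|g_k|=N_k\log\frac{\sigma_k}{r_k}-N_k|w-p_k|^2.
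\end{equation}
Consider the closed disc
$$D_k=\{z;\ w=p_k,\ y_{k+1}=0,\ |g_k(z)|\leq2\}$$
and its boundary circle $C_k$. The discs $D_k$ shrink to the origin as $k\to\infty$, and $D_1$ is a disc in the $z_1$-axis centered at $0$.

Next we join a multiple cover of $D_k$ to a multiple cover of $D_{k+1}$. Put $w_k=(p_k+p_{k+1})/2$. Let $\Lambda_k$ be the polygonal path in the space of triples $(a,b,w)$ with successive vertices
$$(2,0,p_k),\quad(2,0,w_k),\quad(2,2,w_k),\quad(0,2,w_k),\quad(0,2,p_{k+1}).$$
Note that $\max(a,b)=2$ on $\Lambda_k$. To each point of $\Lambda_k$ we attach the analytic disc
\begin{equation}\label{discs}
(y_k,y_{k+1},w)=\Bigl(R_k(w)\,a^{1/N_k}\zeta^{N_{k+1}},\ R_{k+1}(w)\,b^{1/N_{k+1}}\zeta^{qN_k},\ w\Bigr),\qquad|\zeta|\leq1.
\end{equation}
Let $Z_k$ be the union of the boundaries of these discs, and let $Z=\bigcup_kZ_k$. Then $Z_k$ contains $C_k$ and $C_{k+1}$. At each point of $Z_k$ we have
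\begin{equation}\label{phase}
g_k=a\lambda,\qquad g_{k+1}=b\lambda^q,\qquad\text{where }\lambda=\zeta^{N_kN_{k+1}},\ |\lambda|=1.
\end{equation}
In particular, $0\notin Z$. The goal of this section is the following statement.

\begin{thm}\label{green}
The set $Z$ is bounded, and there are a continuous plurisubharmonic function $v\geq0$ on $\C^n$ and a constant $\eta_0>0$ such that
\begin{enumerate}[\normalfont (i)]
\item $v(z)\lesssim\exp(-c|z|^{-A})$ near $0$;
\item $v$ is positive and pluriharmonic on $B(z,\eta_0|z|^{d+1})$ for every $z\in Z$.
\end{enumerate}
\end{thm}

For the proof we need to know the size of all the functions $g_j$ near $Z_k$.

\begin{lem}\label{sizes}
We have $|z|\lesssim r_k$ on $Z_k$. Moreover, there is $\eta>0$, independent of $k$, with the following property. If $z\in Z_k$ has parameters $a,b,\lambda$ as in $(\ref{phase})$ and $|z'-z|<\eta r_k/N_k$, then
\begin{enumerate}[\normalfont (i)]
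\item $|g_j(z')|\leq\frac18$ for $j<k$;
\item $|g_k(z')-a\lambda|\leq4^{-q}$ and $|g_{k+1}(z')-b\lambda^q|\leq4^{-q}$;
\item $\log|g_{k+1+i}(z')|\leq72i^2$ for $i\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout the proof $l\in\{k,k+1\}$. The numbers $r_l$ and $N_l$ are within a factor $2$ of $r_k$ and $N_k$.

At the point $z$, either $y_l=0$, or $|w-p_l|\leq h_l/2$ and $|g_l|\leq2$. In both cases (\ref{logg}) gives
$$\sigma_l(z)\leq r_l\exp\frac{H_l/4+\log2}{N_l}.$$
Together with (1), this shows that $|z|\lesssim r_k$. The functions $\sigma_l$ are Lipschitz on bounded sets, so for small $\eta$,
\begin{equation}\label{sigma}
N_l\log\frac{\sigma_l(z')}{r_l}\leq\frac{H_l}{4}+1\leq4.
\end{equation}
For an arbitrary index $j$, choose $l$ with the same parity as $j$. Then $\sigma_j=\sigma_l$, and (\ref{logg}) and (\ref{sigma}) imply
\begin{equation}\label{general}
\log|g_j(z')|\leq10\nu_j\log\frac{\nu_j}{\nu_l}+4\frac{\nu_j}{\nu_l}.
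\end{equation}

To prove (i), suppose first that $\nu_j<\nu_l$. Since $\nu\log(1+1/\nu)\geq\log2$ for $\nu\geq 1$, the right side of (\ref{general}) is at most $4-10\log2<-\log8$. Suppose next that $j<k$ and $\nu_j=\nu_l$. By (2), the segment $[p_k,p_{k+1}]$ is an edge or a vertex of the grid of this layer, and $p_j$ is a grid point not on it. Since $w$ lies on the segment, $|w-p_j|\geq h_l$. For small $\eta$, the last component $w'$ of $z'$ therefore satisfies $N_l|w'-p_j|^2\geq H_l-1$. Now (\ref{logg}) and (\ref{sigma}) give
$$\log|g_j(z')|\leq2-\tfrac34H_l\leq-\tfrac52<-\log8.$$

For (ii), the function $y_l/R_l(w)$ has modulus at most $2^{1/N_l}$ at $z$, and its gradient is $O(1/r_l)$ on bounded sets. Between $z$ and $z'$ it changes by $O(\eta/N_l)$. Its $N_l$-th power thus changes by $O(\eta)$, which is less than $4^{-q}$ for small $\eta$.

For (iii), let $j=k+1+i$. Then $0\leq\nu_j-\nu_l\leq i+1$ and $\nu_j/\nu_l\leq i+2$. Using $\log x\leq x-1$ in (\ref{general}), we obtain
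$$\log|g_j(z')|\leq\frac{\nu_j}{\nu_l}\bigl(10(\nu_j-\nu_l)+4\bigr)\leq(i+2)(10i+14)\leq72i^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
Define
\begin{equation}\label{recursion}
f_0=0,\qquad f_{j+1}=f_j^{\,q}+g_{j+1},\qquad v_j=q^{-j}\log^+|f_j|.
\end{equation}
The inequality $\bigl|\log^+|x+y|-\log^+|x|\bigr|\leq\log(1+|y|)$ gives
$$|v_j-v_{j-1}|\leq q^{-j}\log(1+|g_j|).$$
Since $\nu_j\leq j$, formula (\ref{logg}) shows that the right side is $O(j^2q^{-j})$ on each bounded set. Hence $v_j$ converges locally uniformly to a continuous plurisubharmonic function $v\geq0$, and
\begin{equation}\label{tail}
|v-v_j|\lesssim2^{-j}\quad\text{on } B(0,1).
\end{equation}
We shall use twice the following consequence of (\ref{recursion}), valid at each point:
\begin{equation}\label{small}
|g_1|,\dots,|g_j|\leq\tfrac18\quad\Longrightarrow\quad|f_j|\leq\tfrac14.
\end{equation}

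Let $|z|=r$ be small. Then $\sigma_j(z)\leq2r$, so $|g_j(z)|\leq\frac18$ whenever $r_j\geq16r$, that is, whenever $\nu_j\leq(16r)^{-d}$. By (3), this holds for all $j\leq cr^{-A}$. For these indices $v_j(z)=0$ by (\ref{small}), and part (i) follows from (\ref{tail}).

For part (ii), fix $z\in Z_k$ and work on the ball $B(z,\eta r_k/N_k)$. Parts (i) and (ii) of Lemma \ref{sizes}, together with (\ref{small}), give $|f_{k-1}|\leq\frac14$ and $|f_k-a\lambda|\leq2\cdot4^{-q}$. In particular $|f_k|\leq3$, and
$$\bigl|f_{k+1}-(a^q+b)\lambda^q\bigr|\leq2q\,3^{q-1}4^{-q}+4^{-q}<\tfrac12.$$
The two main terms of $f_{k+1}$ have the same argument, so they cannot cancel. Since $a^q+b\geq2$, we get $|f_{k+1}|\geq\frac32$. We claim that
\begin{equation}\label{escape}
\log|f_{k+1+i}|\geq\tfrac13\,500^i\qquad\text{for all } i\geq0.
\end{equation}
This holds for $i=0$. If it holds for $i-1$, then
$$q\log|f_{k+i}|\geq\tfrac23\,500^i\geq72i^2+\log2.$$
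By Lemma \ref{sizes} (iii) we have $|g_{k+1+i}|\leq\frac12|f_{k+i}|^q$, and so
\begin{equation}\label{step}
\log|f_{k+1+i}|\geq q\log|f_{k+i}|-\log2.
\end{equation}
This proves (\ref{escape}).

It follows that $|f_j|>1$ on the ball for every $j>k$. These $v_j$ are pluriharmonic there, and so is their limit $v$. Iterating (\ref{step}) gives
$$v\geq q^{-k-1}\left(\log\frac32-\frac{\log2}{q-1}\right)>0.$$
Finally, $r_k/N_k=r_k^{d+1}/(10d)$ and $|z|\lesssim r_k\leq1$. Thus $Z$ is bounded, and our ball contains $B(z,\eta_0|z|^{d+1})$ for a fixed $\eta_0>0$.
\end{proof}

\section{The construction of a smooth plurisubharmonic function with degenerate Levi form along the chain}\label{sec3}

A convolution with fixed radius would not keep $v$ pluriharmonic near the part of $Z$ close to the origin. We need a radius comparable to $|z|^{d+1}$, and we must preserve plurisubharmonicity. Both requirements are met by averaging over a family of polynomial maps. We first estimate the derivatives of the average and then find its Levi form.

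Put $m=d+1$. By (\ref{A}), $m/A\to\frac1{n-1}$ as $d\to\infty$. Given $s>\frac n{n-1}$, we can therefore fix $d$ and $s_0>1$ such that
\begin{equation}\label{order}
s_0+\frac mA\leq s.
\end{equation}
Let $\chi\in G^{s_0}(\C^n)$ be positive on $B(0,1)$, zero elsewhere, and of integral one. A multiple of $\exp\bigl(-(1-|t|^2)^{-1/(s_0-1)}\bigr)$ will do. Let $I$ be the set of multi-indices $\alpha$ with $|\alpha|=m$ or $|\alpha|=m+1$. For $t=(t_\alpha)\in(\C^n)^I$, set
$$F_t(z)=z+\epsilon\sum_{\alpha\in I}z^\alpha t_\alpha,\qquad\varrho(z)=\epsilon\sum_{\alpha\in I}|z^\alpha|.$$
If $z\neq0$ and each $t_\alpha$ ranges over $B(0,1)$, then $F_t(z)$ ranges over $B(z,\varrho(z))$. Since $Z$ is bounded, we can fix $\epsilon>0$ so small that
\begin{equation}\label{radius}
\varrho(z)\leq\tfrac12\eta_0|z|^m\qquad\text{for } z\in Z.
\end{equation}
Define
\begin{equation}\label{psi}
\psi(z)=\int v(F_t(z))\prod_{\alpha\in I}\chi(t_\alpha)\,dt.
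\end{equation}
This function is continuous and plurisubharmonic, and $\psi(0)=0$. By (\ref{radius}) and Theorem \ref{green} (ii), it is positive and pluriharmonic in a neighborhood of each point of $Z$.

Where $z_i\neq0$, write $t=(\tau,t')$, where $\tau$ is the parameter multiplying $z_i^m$. We use $\xi=F_t(z)$ as a variable of integration in place of $\tau$. Then
\begin{equation}\label{kernel}
\psi(z)=\iint v(\xi)\,\kappa(z,\xi,t')\,d\xi\,dt',\qquad
\kappa=\frac{\chi(\tau)}{|\epsilon z_i^m|^{2n}}\prod{}'\chi(t_\alpha),
\end{equation}
with
\begin{equation}\label{tau}
\tau=\frac{\xi-z-\epsilon\sum'z^\alpha t_\alpha}{\epsilon z_i^m}.
\end{equation}
The primes mean that the index of $z_i^m$ is omitted.

\begin{prop}\label{regular}
The function $\psi$ belongs to $G^s(\C^n)$ and vanishes to infinite order at $0$.
\end{prop}

\begin{proof}
The class $G^{s_0}$ is stable under products and under composition with real-analytic maps, and the resulting bounds depend only on the bounds for the data (see \cite{R}). So (\ref{kernel}) shows that $\psi\in G^{s_0}(\C^n\setminus\{0\})$.

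Let $z^0$ be a point with $r=|z^0|$ small and positive, and choose $i$ with $|z_i^0|\geq r/\sqrt n$. Substitute $z=z^0+r^mX$ and $\xi=z^0+r^mY$. For $|X|<2$ we have $|z|\leq2r$ and $|z_i|\geq r/(2\sqrt n)$, and only $|Y|\leq C$ contributes to the integral. In these variables (\ref{tau}) becomes
$$\tau=\frac{Y-X-\epsilon r^{-m}\sum'z^\alpha t_\alpha}{\epsilon r^{-m}z_i^m},$$
and $|\epsilon z_i^m|^{-2n}d\xi=|\epsilon r^{-m}z_i^m|^{-2n}dY$. Both $\tau$ and $(\epsilon r^{-m}z_i^m)^{-1}$ are holomorphic in $X$ for $|X|<2$, with bounds independent of $z^0$, $Y$ and $t'$. Hence the $X$-derivatives of order $j$ of the rescaled kernel at $X=0$ are bounded by $C^{j+1}(j!)^{s_0}$. Since $|\xi|\leq2r$ on the region of integration, Theorem \ref{green} (i) gives
$$|D^j\psi(z^0)|\leq C^{j+1}(j!)^{s_0}\,r^{-mj}\exp(-cr^{-A}).$$
Maximizing in $r$ shows that $r^{-mj}\exp(-\frac c2r^{-A})\leq C^j(j!)^{m/A}$. By (\ref{order}),
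$$|D^j\psi(z^0)|\leq C^{j+1}(j!)^s\exp\bigl(-\tfrac c2|z^0|^{-A}\bigr).$$
Every derivative thus tends to zero at the origin, and the proposition follows.
\end{proof}

Let $\mu$ be the trace measure $\sum_a\partial^2v/\partial z_a\partial\bar z_a$. The next result says that the Levi form of $\psi$ has no intermediate rank.

\begin{prop}\label{levi}
Let $z\neq0$. If $\mu\bigl(B(z,\varrho(z))\bigr)>0$, then $dd^c\psi$ is positive definite at $z$. Otherwise $dd^c\psi$ vanishes to infinite order at $z$.
\end{prop}

\begin{proof}
Write the complex Hessian of $v$ as $E\mu$, where $E(\xi)$ is a semipositive Hermitian form of trace one for $\mu$-almost every $\xi$. Choose $i$ with $z_i\neq0$. The Levi form of $\psi$ on a vector $X$ is
\begin{equation}\label{leviform}
L_\psi(z;X)=\iint E(\xi)\bigl(dF_t(z)X,\,dF_t(z)X\bigr)\,\kappa(z,\xi,t')\,dt'\,d\mu(\xi),
\end{equation}
where $t=(\tau,t')$ and $\tau$ is given by (\ref{tau}). For smooth $v$, this follows by differentiating (\ref{psi}) and then changing variables. The general case follows by regularizing $v$, because $\kappa$ is smooth and has compact support in $(\xi,t')$.

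The kernel $\kappa$ and all its derivatives vanish unless every $t_\alpha$, including $\tau$, lies in $B(0,1)$. In particular, they vanish unless $\xi\in B(z,\varrho(z))$. If this ball has $\mu$-measure zero, then differentiation of (\ref{leviform}) shows that $L_\psi$ vanishes to infinite order at $z$.

Suppose instead that the ball has positive measure, and let $X\neq0$. The products of $z_i^m$ with affine functions are combinations of the monomials indexed by $I$, and they realize every $1$-jet at $z$. Hence the affine map
$$t\longmapsto\bigl(F_t(z),\,dF_t(z)X\bigr)$$
is onto $\C^n\times\C^n$. For fixed $\xi\in B(z,\varrho(z))$, the affine map $t'\mapsto dF_t(z)X$ is therefore onto $\C^n$, and $\kappa>0$ on a nonempty open set of $t'$. Since $E(\xi)\neq0$, the inner integral in (\ref{leviform}) is positive. Thus $L_\psi(z;X)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

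It remains to show that holomorphic functions extend along the chain of discs. This is a form of the Hartogs phenomenon, and it uses only the set $Z\cup\{0\}$.

\begin{prop}\label{extension}
Let $u$ be holomorphic on an open set $V\supset Z\cup\{0\}$. For every $k\geq 1$ there is a function holomorphic near $D_k$ which agrees with $u$ near $C_k$.
\end{prop}

\begin{proof}
For large $k$ we have $D_k\subset V$, and there is nothing to prove. We assume the statement for $k+1$ and prove it for $k$. In the coordinates $(y_k,y_{k+1},w)$, consider the discs
$$\Gamma_\theta(\zeta)=\bigl(\alpha\zeta^{N_{k+1}},\ \beta\zeta^{qN_k}+\gamma,\ w\bigr),\qquad\theta=(\alpha,\beta,\gamma,w)\in\C^{n+1}.$$
Let $W$ be the open set of parameters $\theta$ for which $\Gamma_\theta$ maps the unit circle into $V$. The moments
$$M_l(\theta)=\frac1{2\pi i}\int_{|\zeta|=1}u(\Gamma_\theta(\zeta))\,\zeta^l\,d\zeta,\qquad l\geq0,$$
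are holomorphic on $W$. The discs (\ref{discs}) form a path in $W$ from a point $\theta_0=(\alpha_0,0,0,p_k)$ to a point $\theta_1=(0,\beta_0,0,p_{k+1})$, where $|\alpha_0|$ and $|\beta_0|$ are the radii of $D_k$ and $D_{k+1}$.

For $\theta$ near $\theta_1$, the disc $\Gamma_\theta$ lies near $D_{k+1}$ and its boundary lies near $C_{k+1}$. By the inductive hypothesis and Cauchy's theorem, all the moments vanish near $\theta_1$. By the identity theorem they vanish on the component of $W$ containing $\theta_1$, and hence near $\theta_0$.

Near $C_k$, expand $u$ in a Laurent series
$$u=\sum_{j\in\mathbb Z}u_j(y_{k+1},w)\,y_k^j.$$
For $j\geq1$ and $l=jN_{k+1}-1$ we have
$$M_l(\alpha_0,0,\gamma,w)=\alpha_0^{-j}\,u_{-j}(\gamma,w).$$
So all the coefficients with negative index vanish on a common neighborhood of $(0,p_k)$. The series then converges near $D_k$ and gives the required function.
\end{proof}

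\begin{proof}[Proof of Theorem \ref{main}]
Choose $R$ with $\overline Z\subset B(0,R)$. Let $\Theta\in G^{s_0}(\mathbb R)$ vanish on $(-\infty,R^2]$ and satisfy $\Theta''>0$ on $(R^2,\infty)$. Put
$$\varphi(z)=\psi(z)+\Theta(|z|^2),\qquad K=\{z;\ dd^c\varphi(z)=0\}.$$
The second term of $\varphi$ is strictly plurisubharmonic for $|z|>R$ and vanishes to infinite order for $|z|\leq R$. Thus $K$ is compact. Propositions \ref{regular} and \ref{levi} show that $\varphi\in G^s(\C^n)$, that (i) holds, and that $0\in K$. Also, $K$ contains a neighborhood of each point of $Z$.

Let $\rho$ be the radius of $D_1$, and write $\tilde z=(z_2,\dots,z_n)$. For small $\delta>0$, the set
$$U=\{z;\ \rho-\delta<|z_1|<\rho+\delta,\ |\tilde z|<\delta\}$$
is contained in $K$. Let
$$P=\{z;\ |z_1|<\rho+\delta,\ |\tilde z|<\delta\}.$$
We have $\varphi(0)=0$ and $\varphi>0$ on $C_1$, so $\varphi$ is not harmonic on $D_1$. Hence $D_1\not\subset K$, and therefore $P\not\subset K$.

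Let $u$ be holomorphic near $K$, and expand it on $U$ in a Laurent series in $z_1$. The coefficients are holomorphic on the ball $|\tilde z|<\delta$. By Proposition \ref{extension} with $k=1$, those of negative index vanish near $\tilde z=0$, and so they vanish identically. This proves (ii).

If a polynomial $Q$ has no zero on $K$, then (ii) applied to $1/Q$ shows that $Q$ has no zero on $P$. Thus $P$ lies in the rational hull of $K$. Finally, a pseudoconvex open set $V\supset K$ is a domain of holomorphy \cite{H}. Every function holomorphic on $V$ extends from $U$ to the connected set $P$, so $P\subset V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
Choose $s>\frac n{n-1}$ with $\frac1{s-1}>a$, and let $\omega=dd^c\varphi$. Put $\delta=\dist(z,K)$. Taylor's formula at a nearest point of $K$ gives
$$|\omega(z)|\leq C^{j+1}(j!)^{s-1}\delta^j\qquad\text{for all } j.$$
Taking $j$ comparable to a small multiple of $\delta^{-1/(s-1)}$, we obtain $|\omega(z)|\lesssim\exp(-c\delta^{-1/(s-1)})$. This implies the stated estimate.
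\end{proof}

\begin{proof}[Proof of Corollary \ref{kahler}]
Let $\omega_0$ be a K\"ahler form. Near a small closed coordinate ball $\overline B$ centered at $0$, write $\omega_0=dd^c\phi_0$. After subtracting a pluriharmonic polynomial and shrinking $B$, we may assume that $\phi_0(0)=0$ and $\phi_0>0$ elsewhere on $\overline B$. Let $3c_0$ be the minimum of $\phi_0$ on the boundary of $B$. Choose $\delta>0$ so that $\delta(K\cup\overline P)\subset B\cap\{\phi_0<c_0\}$. Then choose $\epsilon_1>0$ so small that
$$\phi_1(z)=2c_0+\epsilon_1\varphi(z/\delta)$$
satisfies $|\phi_1-2c_0|<c_0/2$ on $\overline B$.

A regularized maximum $\phi$ of $\phi_0$ and $\phi_1$, taken with a small parameter, equals $\phi_1$ on $\{\phi_0<c_0\}$ and equals $\phi_0$ near the boundary of $B$. It is strictly plurisubharmonic wherever both functions are. The form which equals $dd^c\phi$ on $B$ and $\omega_0$ outside $B$ is thus cohomologous to $\omega_0$, vanishes on $\delta K$, and is positive definite elsewhere.

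By Theorem \ref{main}, the set $\delta K$ has no Stein neighborhood basis. A complex hypersurface which avoids $\delta K$ is defined in $B$ by a single holomorphic function. Applying Theorem \ref{main} (ii) to its reciprocal, we see that the hypersurface avoids $\delta P$. So every point of $\delta(P\setminus K)$ has the required property.
\end{proof}

\end{document}
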